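# Critical Josephson current of BCS-BEC crossover superfluids from the constituent fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the zero-temperature critical current of a planar junction between two resonant Fermi superfluids from the Hamiltonian of the atoms, to all orders in the interaction. For a thick rectangular barrier, the current is a surface constant times a two-body function, which we give explicitly for every scattering length. The prefactor of the tunneling exponential scales with the thickness as $d^{-3/2}$ on the BCS side, $d^{-1/2}$ at unitarity and $d^0$ on the BEC side. Eliminating the surface constant yields a parameter-free relation between the critical current and Tan's contact at the barrier center. For a high barrier, the current follows the transmission probability of one fermion, even at unitarity. These results contain the known BCS and BEC limits. They correct the formula of Zaccanti and Zwerger, which at unitarity overestimates the current by a factor that diverges in both tunneling limits.

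## I. INTRODUCTION

The critical current of a tunnel junction is well understood at the two ends of the BCS-BEC crossover. Between weakly coupled superconductors, it is proportional to the transmission probability of a fermion [1]. Between Bose condensates, it is proportional to the transmission amplitude of a boson [2]. Experiments with $^6$Li now probe the strongly interacting region in between [3–5].

For this region, Zaccanti and Zwerger (ZZ) [6] proposed that the bosonic result for the pair current density,

$$
j_c^{\rm ZZ}=\frac{\mu_B\,n_c}{2k_B}\,|t|(\mu_B), \tag{1}
$$

holds at every coupling. Here $\hbar=1$, $n_c$ is the bulk condensate density, and $|t|$ is the transmission amplitude of a point boson with energy $\mu_B$ and wave number $k_B$. Equation (1) describes the data well and has been used to extract the condensate fraction [4]. Its authors left a derivation from the fermions as an open problem.

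Other approaches rely on approximations that are uncontrolled near unitarity. They include numerical solutions of the Bogoliubov–de Gennes (BdG) equations [7,8], a local gap equation with pairing fluctuations [9], and a mean-field tunneling Hamiltonian with a momentum cutoff [10]. Interaction-induced pair terms in the tunneling Hamiltonian were discussed in Ref. [11].

In the present work, we use the opacity of the barrier as the only small parameter. The barrier is nearly empty, so the two atoms that cross it form a solvable two-body problem, however strongly correlated the reservoirs are. This gives the current through a thick barrier, Eq. (12), and its relation to the contact, Eq. (17). A scaling analysis gives the current through a high barrier, Eq. (21).

Several of our tools are borrowed. The classification of graphs follows Lüscher's treatment of finite-volume corrections [12], and the threshold factorization is that of Watson and Migdal [13]. The scaling analysis uses nonrelativistic conformal field theory [14] with a boundary [15]. Resonant pairs near a mirror were studied by Tan [16], and pairing near a box wall in Ref. [17]. To our knowledge, Eqs. (12), (17) and the validity of Eq. (21) at resonance are new.

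## II. JOSEPHSON CURRENT AT ARBITRARY COUPLING

### A. Model and assumptions

We consider a balanced gas of fermions with mass $m$, chemical potential $\mu$ and zero-range interactions with scattering length $a$. Each atom sees the potential $V$ for $0<z<d$ and zero elsewhere. The dimer binding energy is $\epsilon_b=\theta(a)/ma^2$, and $\mu_B=2\mu+\epsilon_b$. We assume $2V>\mu_B$ and define

$$
\kappa^2=2m(V-\mu),\qquad Q^2=4m(2V-\mu_B)=4\kappa^2-4\theta(a)/a^2 . \tag{2}
$$

We use two standard properties of the gas.

(i) One reservoir next to an infinitely thick barrier has a superfluid ground state with a definite phase. Its fermionic excitations, including those at the surface, have a gap $E_g>0$. Correlations between fermionic operators therefore decay exponentially in imaginary time and in space. Gapless phonons are allowed.

(ii) The dimer is the only bound cluster, so $N$ atoms in free space have an energy of at least $-N\epsilon_b/2$ [18].

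The derivation is diagrammatic. As usual, we assume that decay estimates valid at every order also hold for the sum. The tunneling limit is taken before the reservoirs are made infinitely long, so their phases are uniform. The pair phase difference is denoted by $\varphi$.

### B. Exchange of a single pair

We regularize the model on a fine lattice and integrate out the fields at $z<0$. This gives an action for the fields on the plane $z=0$, whose coefficients are the exact connected Green's functions of the reservoir. We subtract the corresponding action of an empty half-space at potential $V$ and call the difference $\delta\mathcal A_L$. With $\delta\mathcal A_R$ defined likewise at $z=d$, the action of the junction is exactly

$$
\mathcal A=\mathcal A_{\rm vac}+\delta\mathcal A_L+\delta\mathcal A_R . \tag{3}
$$

Here $\mathcal A_{\rm vac}$ describes interacting atoms in the potential $V$ throughout space. By (ii), its ground state is empty.

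The energy is a sum of connected graphs made of L vertices, R vertices and interaction vertices. At transverse momentum $k$ and imaginary frequency $\omega$, the lines are

$$
G_1(z)=\frac{m}{\kappa_\omega}e^{-\kappa_\omega|z|},\qquad \kappa_\omega=\sqrt{\kappa^2+k^2-2im\omega}. \tag{4}
$$

This propagator is retarded, so closed loops that contain only interaction vertices vanish.

Only graphs with both L and R vertices can depend on $\varphi$. For such a graph, let $c$ be the smallest number of lines that must be cut to separate all L vertices from all R vertices. Every vertex has an even number of legs, so $c$ is even. Every plane inside the barrier is crossed by at least $c$ lines.

A free line decays at a rate of at least $\kappa$. Interactions can lower this rate to $Q/2$ per line, but no further. To see this, we use the argument of Combes and Thomas [19]. Let $h$ be a function of the positions of $N$ atoms with $|\nabla_i h|\le p$. The Hermitian part of $e^{h}(H_{\rm vac}-\mu N)e^{-h}$ is

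$$
H_{\rm vac}-\mu N-\sum_i\frac{|\nabla_i h|^2}{2m}\;\ge\;\frac{N}{2m}\Big(\frac{Q^2}{4}-p^2\Big), \tag{5}
$$

where we used (ii). It is positive for $p<Q/2$, so propagation decays at least at rate $p$ for each atom. Graphs with $c\ge4$ are thus $O(e^{-2Q'd})$ for every $Q'<Q$.

It remains to sum the graphs with $c=2$. If the two lines run in opposite directions, no atoms are transferred and the graph is independent of $\varphi$. Otherwise the lines carry opposite spins, and the graph has a factor $e^{\pm i\varphi}$.

The L sides of minimal cuts are closed under union and intersection. There is therefore a unique two-line cut closest to L, and a unique one closest to R. Between them lie only interaction vertices. These form a ladder, and the ladders sum to the exact two-atom vacuum propagator $G_2$.

The parts to the left of the first cut sum to a vertex $\Gamma_L$, which has two outgoing legs and no further two-line cut. It contains no R vertex and is therefore independent of $d$. The same decomposition applies to the anomalous Green's function $F_L$ of a *single* reservoir.

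The coupling energy per area is thus $-j_c\cos\varphi$, and the pair current density is $j_c\sin\varphi$, with

$$
j_c=2\,\Gamma_R^\dagger\,G_2\,\Gamma_L+O(e^{-2Q'd}),\qquad F_L=G_2\,\Gamma_L . \tag{6}
$$

The products include integration over the legs at zero total frequency and transverse momentum. A tunneling Hamiltonian for single fermions corresponds to replacing $G_2$ by $G_1G_1$.

### C. Thick barriers

We now let $d\to\infty$ at fixed $V$ and density. Equation (6) contains two types of time ordering.

In the first type, one atom is absorbed on the right before the other is emitted on the left. The left reservoir then has odd fermion number during the first flight, and the right one during the second. By (i), each flight of duration $t$ acquires a factor $e^{-E_gt}$. This replaces $\kappa^2$ by $\kappa^2+2mE_g$, so these terms are exponentially smaller than $e^{-Qd}$.

In the second type, both atoms are in the barrier together. Let $S_L(Z,\mathbf r)$ be their state at the moment of the second emission, in center-of-mass and relative coordinates. Until the first absorption, they evolve with

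$$
H_2=\frac1m\Big(-\frac14\partial_Z^2-\nabla_r^2+\kappa^2\Big),
$$

subject to the Bethe–Peierls contact condition. Integrating over this time interval gives

$$
j_c\simeq2\langle S_R|H_2^{-1}|S_L\rangle,\qquad \Psi_L=H_2^{-1}S_L . \tag{7}
$$

Here $\Psi_L=\langle\psi_\downarrow\psi_\uparrow\rangle$ is the equal-time pair amplitude, and $S_R(Z,\mathbf r)=S_L(d-Z,\mathbf r)$. Time reversal lets us choose $S_L$ real.

The source is localized, in the sense that for some $\gamma>0$

$$
\int dZ\,d^3r\,\Big(1+\frac1r\Big)e^{QZ+\gamma(|Z|+r)}\,|S_L|<\infty . \tag{8}
$$

This follows from three observations.

1. Since $\Gamma_L$ has no two-line cut, any plane between the surface and a leg is crossed by at least two more lines than there are legs beyond it. By Eq. (5), the decay with depth then outweighs the factor $e^{QZ}$.
2. By (i), $\Gamma_L$ decays exponentially in the transverse distance between its legs, and as $e^{-E_gt}$ in their time difference $t$.
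3. During the time $t$, the first atom moves freely. Its propagator, integrated with a weight $e^{\mathbf p\cdot\mathbf x}$, gives $e^{(p^2-\kappa^2)t/2m}$. Equation (8) requires only $p\le\kappa+O(\gamma)$, so the factor $e^{-E_gt}$ dominates for small $\gamma$.

Next we expand $H_2^{-1}$ in eigenstates of the relative motion. The $s$-wave scattering states are $\sin(qr+\delta_q)/(\sqrt2\,\pi r)$, with $q\cot\delta_q=-1/a$. For $a>0$ there is also the bound state $e^{-r/a}/(\sqrt{2\pi a}\,r)$. All of them are multiples of

$$
w_q(r)=\frac1r\Big(\cos qr-\frac{\sin qr}{qa}\Big),
$$

with $q=i/a$ for the bound state. The squares of the coefficients define the measure

$$
\int d\nu\,X(q)=\frac1{2\pi^2}\int_0^\infty\frac{q^2\,dq}{q^2+a^{-2}}\,X(q)+\frac{\theta(a)}{2\pi a}\,X(i/a). \tag{9}
$$

With $Q_q=2\sqrt{\kappa^2+q^2}$, the $s$-wave part of the resolvent is

$$
\langle Z,r|H_2^{-1}|Z',r'\rangle=2m\int d\nu\;w_q(r)\,w_q(r')\,\frac{e^{-Q_q|Z-Z'|}}{Q_q}. \tag{10}
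$$

By Eq. (8), we may keep only states with $Q_q$ close to $Q$, and neglect the overlap of the two sources. Both errors are exponentially small. Then

$$
j_c\simeq4m\int d\nu\;\sigma(q)^2\,\frac{e^{-Q_qd}}{Q_q},\qquad \sigma(q)=\int dZ\,d^3r\;e^{Q_qZ}\,w_q(r)\,S_L . \tag{11}
$$

Equation (8) also makes $\sigma(q)$ analytic in $q^2$ near the bottom of the spectrum. Let $\sigma$ be its value there, at $q=0$ for $1/a\le0$ and at $q=i/a$ for $a>0$. Replacing $\sigma(q)$ by $\sigma$ gives our first main result,

$$
\boxed{\;j_c=4m\sigma^2\,\mathcal G(d)\,\big[1+O(1/d)\big],\qquad \mathcal G(z)=\int d\nu\,\frac{e^{-Q_qz}}{Q_q}\;} \tag{12}
$$

The error estimate is uniform across the resonance.

- For $1/a\le0$, the replacement makes an error $O(q^2)$, and the integral is dominated by $q^2\lesssim\kappa/d$.
- For small positive $1/a$, the error is $O(q^2+a^{-2})$. It cancels the denominator in Eq. (9) and leaves $O(d^{-3/2}e^{-2\kappa d})$, while $\mathcal G$ is at least of order $d^{-1/2}e^{-2\kappa d}$. For larger $1/a$, the continuum is exponentially suppressed.
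- Higher partial waves of a singlet pair have $l\ge2$ and contribute only $O(d^{-l-3/2}e^{-2\kappa d})$.

All many-body physics is contained in $\sigma$, which depends on $k_Fa$ and $V/\epsilon_F$ but not on $d$. We evaluate it in limiting cases in Sec. III. If it vanished accidentally, the current would be smaller still.

At unitarity, the integral gives $\mathcal G(z)=K_0(2\kappa z)/4\pi^2$, with $K_0$ the modified Bessel function. Near unitarity, we expand $Q_q\simeq2\kappa+q^2/\kappa$ and find

$$
\mathcal G(d)\simeq\frac{e^{-2\kappa d}}{8\pi^{3/2}\sqrt{\kappa d}}\;f\Big(\frac1a\sqrt{\frac d\kappa}\Big),\qquad f(x)=1+\sqrt\pi\,x\,e^{x^2}{\rm erfc}(-x). \tag{13}
$$

The argument of $f$ compares the traversal time $md/\kappa$ [20] with the two-body time $ma^2$. At fixed $a$, the three asymptotic laws are

$$
\mathcal G(d)\simeq
\begin{cases}
a^2\kappa^{1/2}\,e^{-2\kappa d}\big/\big(16\pi^{3/2}d^{3/2}\big), & a<0,\\[3pt]
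e^{-2\kappa d}\big/\big(8\pi^{3/2}\sqrt{\kappa d}\,\big), & 1/a=0,\\[3pt]
e^{-Qd}\big/(2\pi aQ), & a>0 .
\end{cases} \tag{14}
$$

These laws have a simple meaning. Two independent atoms drift apart in three relative dimensions while they tunnel, which costs a factor $d^{-3/2}$. A dimer pays no such cost. A resonant pair lies in between.

### D. Relation to Tan's contact

The constant $\sigma$ can be eliminated in favor of an equilibrium observable. We define the pair field $\hat\Phi$ by

$$
\psi_\downarrow\psi_\uparrow\to\frac{\hat\Phi}{4\pi}\Big(\frac1r-\frac1a\Big)\qquad (r\to0).
$$

The contact density is then $\mathcal C=\langle\hat\Phi^\dagger\hat\Phi\rangle$ [21]. Inserting Eq. (10) into the second relation of Eq. (7) gives the tail of a single reservoir,

$$
\langle\hat\Phi(z)\rangle_L\simeq8\pi m\sigma\,\mathcal G(z). \tag{15}
$$

To leading exponential order, the tails of the two reservoirs add. At the center of the junction and for $\varphi=0$, we thus have $\langle\hat\Phi\rangle\simeq16\pi m\sigma\,\mathcal G(d/2)$.

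The contact also contains the fluctuations of $\hat\Phi$, which are of two kinds. Terms with one atom from each reservoir leave both reservoirs with odd fermion number. They are exponentially smaller, by the argument given above Eq. (7).

The other terms are sums over excited states $n$ of one reservoir. For a state with energy $E$ and transverse momentum $k$, the amplitude $\langle n|\hat\Phi|0\rangle$ obeys Eq. (7) with

$$
Q^2\to Q^2+4mE+k^2 . \tag{16}
$$

Only states with $E\lesssim Q/md$ therefore reach the center. Their total weight vanishes as $d\to\infty$, because the phonon continuum has no discrete weight at $E=0$. The contact $\mathcal C_0$ at the center thus approaches $|\langle\hat\Phi\rangle|^2$.

Combining this with Eq. (12), and restoring $\hbar$, gives our second main result,

$$
\boxed{\;j_c\simeq\frac{\hbar\,\mathcal C_0}{64\pi^2m}\,\frac{\mathcal G(d)}{\mathcal G(d/2)^2}\;} \tag{17}
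$$

It is asymptotically exact at every coupling and contains no unknown constant. At unitarity, it reads

$$
j_c\simeq\frac{\hbar\,\mathcal C_0}{16m}\sqrt{\frac{\kappa d}{\pi}} . \tag{18}
$$

### E. High barriers

The other tunneling limit is $\kappa\to\infty$ at fixed $\kappa d$, density and $a$. The reservoirs then end at hard walls and are coupled by local operators on these walls. Since $\kappa|a|\to\infty$, the scaling dimensions are those of the unitary gas. The wall has two space dimensions, and time counts twice. An operator of dimension $D$ therefore has a coefficient proportional to $\kappa^{4-D}$.

The lowest one-atom operator is the inward normal derivative $\chi=\partial_n\psi$, with dimension $5/2$. The one-atom problem fixes the transfer term,

$$
H_T=-J\sum_{\alpha=\uparrow,\downarrow}\int d^2\rho\,\big(\chi^\dagger_{R\alpha}\chi_{L\alpha}+{\rm h.c.}\big),\qquad J=\frac1{2m\kappa\sinh\kappa d}. \tag{19}
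$$

In second order, it gives a Josephson current proportional to $\kappa^{-2}$.

This process competes with the direct transfer of a pair. Suppose that the zero-energy two-atom wave function near the wall is homogeneous of degree $s-1$. The lowest pair operator then has dimension $3+(s-1)=s+2$ [14], and its transfer contributes $\kappa^{-2s}$. A point boson would have $s=1/2$, which gives the $\kappa^{-1}$ scaling of Eq. (1).

Operators with three or more atoms have dimensions of at least $4.27$ in the bulk [14]. A wall only raises these values, because a dimension equals an energy in a harmonic trap. The outcome thus depends on whether $s$ exceeds one.

To find $s$, let $\boldsymbol\rho$ be the transverse separation of the two atoms. In the coordinates $(z_1,z_2,\boldsymbol\rho/\sqrt2)$, the Schrödinger equation is the four-dimensional Laplace equation. The interaction acts on the ray $z_1=z_2$, $\boldsymbol\rho=0$. With $R$ the four-dimensional radius, we write $\Psi=R^{s-1}g$.

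On the unit three-sphere, the solution that is singular at one point is

$$
u(\theta)=\frac{\sin[s(\pi-\theta)]}{\sin\pi s\,\sin\theta},
$$

where $\theta$ is the angle from that point. The conditions $\Psi=0$ at $z_1=0$ and at $z_2=0$ are met by adding three images. Two lie at angle $\pi/2$ and have negative sign. The third lies at angle $\pi$ and has positive sign. Near the contact ray, where $\theta\simeq r/2Z$, this gives

$$
g=\frac1\theta+\frac{-s\cos\pi s-2\sin(\pi s/2)+s}{\sin\pi s}+O(\theta)=\frac1\theta+\frac{s\sin(\pi s/2)-1}{\cos(\pi s/2)}+O(\theta).
$$

At unitarity, the constant term must vanish. It has no zero for imaginary $s$ or for $0\le s<1$, and it equals $-2/\pi$ at $s=1$. Solutions without a contact singularity contain the factor $z_1z_2$ and have $s\ge3$. The lowest exponent is therefore the next root of

$$
s\sin(\pi s/2)=1,\qquad s_0\simeq1.555 . \tag{20}
$$

Since $s_0>1$, direct pair transfer is subleading. Second-order perturbation theory in Eq. (19) then yields our third main result,

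$$
\boxed{\;j_c=\frac{1+O(1/\kappa)}{2m^2\kappa^2\sinh^2\kappa d}\int d^2\rho\,dt\;F_w(\rho,t)^2\;} \tag{21}
$$

Here $F_w=\langle T\chi_\downarrow(\boldsymbol\rho,t)\chi_\uparrow(0,0)\rangle$ is the imaginary-time anomalous function of one reservoir at a hard wall.

For $\rho\sim\sqrt{t/m}\to0$, it scales as $\rho^{s_0-3}$. The integral therefore behaves as $\int d\rho\,\rho^{2s_0-3}$ and converges without a cutoff. At unitarity, it is a universal number times $mk_F^6$. The barrier enters Eq. (21) only through the factor that also sets the transmission probability of one fermion.

## III. COMPARISON WITH THE BCS AND BEC LIMITS

### A. Weak attraction

For $a\to0^-$, the ladder is negligible and $\Gamma_L$ is confined to the surface. It equals $F_0|\kappa_\omega|^2/m^2$, where $F_0$ is the anomalous function at $z=0$. In BCS theory,

$$
F_0=\frac{k_z}{V}\,\frac{\Delta}{\sqrt{\omega^2+\Delta^2}},\qquad k_z^2=k_F^2-k^2,
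$$

with $k_z/\pi V$ the normal local density of states at the step. Equation (6) becomes

$$
j_c=\frac2{m^2}\int\frac{d^2k\,d\omega}{(2\pi)^3}\,F_0^2\,|\kappa_\omega|^2\,e^{-2d\,{\rm Re}\,\kappa_\omega}.
$$

For $d\gg1/\kappa$ and $d\gg\kappa/k_F^2$, we use $2\,{\rm Re}\,\kappa_\omega\simeq2\kappa+k^2/\kappa+m^2\omega^2/\kappa^3$ and obtain

$$
j_c=\frac{\kappa\,\Delta\,T_F}{16\pi d}\;e^{y^2}{\rm erfc}\,y,\qquad y=m\Delta\sqrt{d/\kappa^3}. \tag{22}
$$

Here $T_F=16k_F^2\kappa^2e^{-2\kappa d}/(k_F^2+\kappa^2)^2$ is the transmission probability at normal incidence.

For $y\ll1$, this is the Ambegaokar–Baratoff result [1], since $\kappa T_F/4\pi d$ is the transmission summed over channels per unit area. For $y\gg1$, retardation matters, as is known for semiconducting barriers [22]. We then recover the first line of Eq. (14), with

$$
|\sigma|=\frac{2k_F\kappa^2}{m|a|\,(k_F^2+\kappa^2)} . \tag{23}
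$$

In this regime the current is independent of $\Delta$, and hence of the condensate density.

### B. Positive scattering length

For $a>0$, the tail consists of dimers with amplitude $\psi_B\simeq Ae^{-Qz}$. Equations (10) and (12) give $j_c=QA^2e^{-Qd}/m$. With $\mathcal C_0=8\pi n_0/a$, where $n_0$ is the dimer density at the center, Eq. (17) reduces to the bosonic relation $j_c=Qn_0/4m$.

When $Qa\ll1$, the tail is a dilute Bose gas with scattering length $a_{dd}\simeq0.6a$ [18]. The decaying solution of its Gross–Pitaevskii equation is

$$
\psi_B(z)=\frac{Q}{\sqrt{4\pi a_{dd}}\,\sinh Q(z+z_0)},
$$

so that

$$
j_c=\frac{Q^3}{\pi m\,a_{dd}}\,e^{-Q(d+2z_0)} . \tag{24}
$$

In the BEC limit, the reservoir obeys the same equation, and the calculation is that of Ref. [2]. Matching the first integrals at $z=0$ gives $\psi_B^2(0)=n_c/2v$, with $v=2V/\mu_B$. Hence $e^{-Qz_0}=(\sqrt v-\sqrt{v-1})^2$ and

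$$
j_c=j_c^{\rm ZZ}\,\Big[1-\big(\sqrt v-\sqrt{v-1}\big)^4\Big]^2 . \tag{25}
$$

Equation (1) is thus recovered for $v\gg1$, provided that $Qa\ll1$.

Equation (24) also applies to strongly interacting reservoirs when $Q\to0$. The tail is dilute at depths $z\gg a$, with fluctuation corrections of relative order $a_{dd}/z$. The length $z_0$ is fixed by matching at depths much smaller than $1/Q$, so $Qz_0\to0$. For any $k_Fa>0$ and $Qd\gg1$, we therefore find

$$
j_c\to\frac{\hbar\,Q^3}{\pi m\,a_{dd}}\,e^{-Qd}. \tag{26}
$$

At given $Q$, this current depends on neither the density nor the condensate fraction of the reservoirs.

## IV. COMPARISON WITH THE BOSONIC MODEL AND WITH EXPERIMENTS

The amplitude in Eq. (1) is proportional to $e^{-Qd}$ for a thick barrier, with no power of $d$. For a high barrier, it is proportional to $1/(\kappa\sinh2\kappa d)$. Our results therefore give the following ratios.

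| Limit | Coupling | $j_c/j_c^{\rm ZZ}$ |
|---|---|---|
| $d\to\infty$ | $a<0$ | $\propto d^{-3/2}$ |
| $d\to\infty$ | unitarity | $\propto d^{-1/2}$ |
| $d\to\infty$ | $a>0$ | constant, Eq. (25) in the BEC limit |
| $V\to\infty$ at fixed $\kappa d$ | any fixed $a$ | $\propto V^{-1/2}$ |

At unitarity, no choice of bulk prefactor can make Eq. (1) exact in either limit.

The second-order formula of the fermionic tunneling Hamiltonian, proposed in Ref. [6] as the route to a microscopic theory, fares differently. It holds for high barriers, provided that the anomalous function is evaluated at the wall, as in Eq. (21). For thick barriers, independent propagation of the two atoms gives $d^{-3/2}e^{-2\kappa d}$ at every coupling. This misses a factor proportional to $d$ at unitarity, and an exponentially large factor for $a>0$.

These findings do not conflict with the agreement between Eq. (1) and the data of Refs. [4,5]. Those barriers are Gaussian, a few $1/k_F$ wide and comparable in height to the chemical potential, so neither limit is reached. However, a condensate fraction extracted with Eq. (1) carries a barrier-dependent factor that does not approach one as the barrier becomes more opaque.

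A direct test requires a flat barrier of variable thickness. At unitarity, $j_c\sqrt d\,e^{2\kappa d}$ should approach a constant, and near resonance it should follow the function $f$ of Eq. (13). The same laws apply to self-consistent BdG theory, which includes the ladder in the barrier. There, $\mathcal C_0=m^2|\Delta(d/2)|^2$.

## V. CONCLUSIONS AND OUTLOOK

We have derived the critical current of a crossover superfluid from its constituent fermions in both tunneling limits. Across a thick barrier, the two atoms tunnel as an interacting pair, and the current is fixed by the contact at the barrier center. Across a high barrier, single-atom transfer dominates at every fixed coupling. In both cases, the relevant many-body quantity belongs to the surface of the superfluid rather than to its bulk.

We have not computed $\sigma$ or the integral in Eq. (21) at unitarity. Each is a property of one reservoir without current, and could be obtained from a ground-state Monte Carlo calculation. Smooth barriers and finite temperatures are also not covered. For a smooth barrier, the center-of-mass and relative motions no longer separate, and the two-body propagator must be found numerically.
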